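\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1:} }{\hfill$\square$\par\medskip}

\begin{document}

\title{\textbf{A universal phase transition for the heights of trees sampled from multiplicative chaos}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Summary.} We study the tree that stores $n$ points sampled from a multiplicative cascade on $\R^d$ which need not have any branching structure. Gaussian multiplicative chaos, the Liouville measure and compound Poisson cascades are examples. We obtain limit laws for the heights and for the saturation levels. The phase transition found by Joseph for fragmentation trees occurs throughout this class, with a $\ln\ln n$ correction of weight $0$, $1/2$ or $3/2$ below, at or above the critical threshold. For Gaussian chaos we also obtain limit laws for the smallest distance in the sample, for its covering radius, and for the largest and smallest mass of a small ball.

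\medskip
\noindent\textbf{A.M.S. Classification.} 60 G 57, 60 G 70, 60 F 05, 60 J 80.

\section{Introduction}

Throw $n$ balls independently into the unit cube of $\R^d$ according to a probability measure $\mu$. Cut the cube into $b^d$ equal boxes, cut each of them in the same way, and so on. The \emph{height} $H_{n,j}$ is the first generation in which every box holds fewer than $j$ balls. The \emph{saturation level} $G_{n,j}$ is the first generation in which some box does. These are the largest and the smallest depth of a leaf in the trie, or region quadtree, which stores the balls in buckets of capacity $j-1$.

Bertoin \cite{Be} and Joseph \cite{Jo} considered random measures built on the tree of boxes itself: each box shares its mass among its children, independently of the other boxes. Joseph proved that $H_{n,j}\sim C_j\ln n$ a.s., where $C_j$ decreases until $j$ reaches a critical value $\theta^*$ and is constant afterwards. He also proved, under additional conditions, that $G_{n,j}\sim C_*\ln n$ for every $j$. Businger \cite{Bu} treated a multitype version, and Iksanov and Mallein \cite{IM} counted the occupied boxes of late generations. For homogeneous fragmentations in continuous time, limit laws have recently been obtained by Chorbadzhiyska, Minchev and Savov \cite{CMS} for beta-splitting trees, and by Ma \cite{Ma} for a wide class, where the transition appears in both the centring and the limit. In all these works the logarithms of the masses form a branching random walk.

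Cascades on a tree are simplified models of random measures which have no preferred grid. The main ones are Kahane's Gaussian multiplicative chaos \cite{Ka}, including the Liouville measure \cite{DS}, and the compound Poisson cascades of Barral and Mandelbrot \cite{BM}. For them, neighbouring boxes are dependent at every scale and there is no branching random walk. The extremes of a regularized Gaussian field are well understood, by the work of Madaule \cite{Mad}, Madaule, Rhodes and Vargas \cite{MRV}, Biskup and Louidor \cite{BL}, and Bertacco and Hairer \cite{BH}. Heights and saturation levels depend instead on the masses of the limiting measure. The extremes of these masses were studied on trees in \cite{BKNSW}, and power variations of critical chaos in \cite{Wo}. A universal behaviour of the largest mass is predicted in the physics literature, see \cite{FG}. We know of no limit law for the heights, smallest distances or largest holes of a sample from subcritical chaos, even in the Gaussian case.

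We prove such laws for cascades whose layers have a finite range of dependence. We assume neither branching nor Gaussianity. The heights satisfy
\[
H_{n,j}=C_j\Big(\ln n-\frac{\kappa_j}{j\wedge\theta^*}\ln\ln n\Big)+O_{\Pp}(1),
\qquad
\kappa_j=\begin{cases}0&\text{if } j<\theta^*,\\ 1/2&\text{if } j=\theta^*,\\ 3/2&\text{if } j>\theta^*,\end{cases}
\]
and the bounded term is asymptotically a discretized Gumbel variable with an explicit random shift. The saturation levels obey a law of the third kind for every $j$. Thresholds $j$ that grow with $n$ are covered as well.

The method does not depend on the grid, so it also answers Euclidean questions. For $n$ points sampled from the planar Liouville measure with parameter $\gamma\in(0,2)$, the smallest distance between two points is of order
\[
n^{-2/(2-\gamma^2)}\ \text{ if }\gamma<1,\qquad
n^{-2}(\ln n)^{1/2}\ \text{ if }\gamma=1,\qquad
\big(n(\ln n)^{-3\gamma/4}\big)^{-2/(2-\gamma)^2}\ \text{ if }\gamma>1,
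\]
and the covering radius is of order $(n(\ln n)^{3\gamma/4})^{-2/(2+\gamma)^2}$. In each case the rescaled variable converges in law.

All the results come from two limit theorems, one for sums and one for maxima of local functionals of the cascade and of the Poissonized sample. After a change of measure, the cascade seen from one point is a random walk. The barriers we impose on it are those of A\"\i d\'ekon \cite{Ai} and A\"\i d\'ekon and Shi \cite{AS}. For sums we condition on an early generation, as Boutaud and Maillard \cite{BoM} do. Two estimates replace the branching property. The first shows that ballot inequalities survive when the walk is weighted by the oscillation of the field around the point. The second bounds the joint contribution of two boxes by a quantity involving only one of them.

Section~\ref{s:res} contains the statements and Section~\ref{s:pre} the tools. The two limit theorems are proved in Section~\ref{s:obs}. They are applied to the heights in Section~\ref{s:h}, to the saturation levels in Section~\ref{s:g} and to Gaussian chaos in Section~\ref{s:gmc}. Section~\ref{s:why} locates the source of the transition.

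\section{Formulation of the main results}\label{s:res}

Fix integers $b\ge2$ and $d\ge1$, and let $D=[0,1)^d$. The boxes of generation $k$ are the sets $b^{-k}(z+D)$, $z\in\mathbb Z^d$. They form the family $\Q_k$, and $Q_k(x)$ is the one containing $x$. The distance between two boxes of $\Q_k$ means the sup-norm distance between their indices $z$.

Let $Y$ be a real, jointly measurable and separable random field on $\R^d$. Write $\osc_QY=\sup_QY-\inf_QY$. Put
\[
\LL(\theta):=b^{d(1-\theta)}\,\E\big[e^{\theta Y(0)}\big],
\]
and let $I$ be the interior of $\{\LL<\infty\}$. We assume throughout:
\begin{itemize}
\item[(A1)] The law of $Y$ is invariant under $\mathbb Z^d$. The law of $Y(x)$ does not depend on $x$, is not carried by an arithmetic progression, and $\E e^{Y(x)}=1$.
\item[(A2)] There is an integer $R\ge1$ such that the restrictions of $Y$ to two sets at distance at least $R$ are independent.
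\item[(A3)] For $Q\in\Q_1$, $\osc_QY$ has all exponential moments. For some $\alpha>0$ and $C<\infty$, $\E\osc_QY\le Cb^{-\alpha m}$ for all $m\ge1$ and $Q\in\Q_m$.
\item[(A4)] $1\in I$ and $\LL'(1)<0$.
\end{itemize}
In the notation of \cite{Jo}, let $\varphi(\theta):=\ln\LL(\theta)-\theta\LL'(\theta)/\LL(\theta)$ for $\theta\in I$. Since $\varphi'=-\theta(\ln\LL)''$ and $\varphi(1)>0$, the set $\{\theta\in I:\varphi(\theta)>0\}$ is an interval $(\theta_*,\theta^*)$ containing $1$. If $\theta^*\in I$, then $\varphi(\theta^*)=0$. If $\theta_*\in I$, then $\theta_*<0$, $\varphi(\theta_*)=0$ and $\LL(\theta_*)>1$. The derivative of $\theta^{-1}\ln\LL(\theta)$ is $-\theta^{-2}\varphi(\theta)$, so $\LL<1$ on $(1,\theta^*]\cap I$.

Let $Y_0,Y_1,\dots$ be independent copies of $Y$, called the \emph{layers}. For $\theta\in I$ define
\[
X_k(x):=\sum_{l<k}Y_l(b^lx),\qquad V_k(x):=-\theta X_k(x)+k\ln\big(b^d\,\E e^{\theta Y(0)}\big),
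\]
and
\[
Z_\theta(dx):=\begin{cases}\lim_k\ b^{dk}e^{-V_k(x)}\,dx&\text{if }\varphi(\theta)>0,\\ \lim_k\ V_k(x)\,b^{dk}e^{-V_k(x)}\,dx&\text{if }\varphi(\theta)=0.\end{cases}
\]
We shall check that these limits exist a.s.\ and give positive mass to every box. The cascade itself is $Z_1=\lim e^{X_k(x)}dx$.

Let $\psi$ be a random continuous function on $\R^d$, which may depend on the layers in any way. We add a random constant to it so that $\mu:=e^\psi Z_1$ satisfies $\mu(D)=1$. Given $\psi$ and the layers, the balls are independent with law $\mu|_D$, and $H_{n,j}$, $G_{n,j}$ refer to the boxes contained in $D$. The random shifts are given by
\[
W_\theta:=\int_De^{\theta\psi}\,dZ_\theta\in(0,\infty).
\]

\begin{theorem}\label{t:h}
Let $j\ge2$ be an integer. If $j\ge\theta^*$, assume that $\theta^*\in I$. Put $\theta=j\wedge\theta^*$ and
\[
\overline H_n:=\frac{\theta\ln n-\kappa_j\ln\ln n}{-\ln\LL(\theta)},
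\]
where $\kappa_j$ is $0$, $1/2$ or $3/2$ according as $j<\theta^*$, $j=\theta^*$ or $j>\theta^*$. There is a constant $c_j\in(0,\infty)$, not depending on $\psi$, such that
\[
\lim_{n\to\infty}\ \sup_{k\ge0}\Big|\Pp(H_{n,j}\le k)-\E\exp\big(-c_jW_\theta\,\LL(\theta)^{k-\overline H_n}\big)\Big|=0.
\]
\end{theorem}

\begin{theorem}\label{t:g}
Assume that $\theta_*\in I$, and put
\[
\overline G_n:=\frac{-\theta_*\ln n+\frac32\ln\ln n}{\ln\LL(\theta_*)}.
\]
For every integer $j\ge1$ there is a constant $c_j'\in(0,\infty)$, not depending on $\psi$, such that
\[
\lim_{n\to\infty}\ \sup_{k\ge0}\Big|\Pp(G_{n,j}>k)-\E\exp\big(-c'_jW_{\theta_*}\LL(\theta_*)^{k-\overline G_n}\big)\Big|=0.
\]
\end{theorem}

Growing thresholds produce no further regime.

\begin{prop}\label{p:j}
Let $j=j_n\to\infty$ with $n/j_n\to\infty$. If $\theta^*\in I$, the conclusion of Theorem~\ref{t:h} holds with $\theta=\theta^*$, $\kappa_j=3/2$ and the centring $\overline H_{n/j_n}$. If $\theta_*\in I$, that of Theorem~\ref{t:g} holds with the centring $\overline G_{n/j_n}$. The two constants do not depend on $(j_n)$.

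With $1/\varepsilon$ in place of $n/j_n$, the same two laws hold as $\varepsilon\to0$ for the first generation in which every box, respectively some box, has $\mu$-mass less than $\varepsilon$.
\end{prop}

For the Liouville measure, the last assertion describes the smallest and the largest square in the dyadic decomposition of Duplantier and Sheffield \cite{DS}.

Here are two non-Gaussian examples. First, let $(p_1,\dots,p_b)$ be a random probability vector with positive entries, in uniformly random order. Take $d=1$ and let $Y=\ln(bp_i)$ on the $i$-th subinterval of each unit interval, with an independent vector for each unit interval. In the non-arithmetic case (A1)--(A4) hold and $\LL(\theta)=\E\sum p_i^\theta$. This is the model of \cite{Jo} with $b$ fragments. Second, let
\[
Y(x)=\sum_iw_i\one_{|x-x_i|\le r_i}-\text{const},
\]
where $(x_i)$ is a homogeneous Poisson process with i.i.d.\ marks $(r_i,w_i)$, the radii are bounded and $w_i$ has all exponential moments. This compound Poisson cascade is covered as soon as it is non-arithmetic and satisfies (A4). We do not treat arithmetic laws, nor the splitting laws of \cite{Jo} with a random or infinite number of fragments. Our constants are not explicit in general.

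We now turn to Gaussian chaos. Let $X$ be a centred Gaussian field on a neighbourhood of $\overline D$ with covariance $-\ln|x-y|+g(x,y)$, where $g\in H^s_{\rm loc}$ for some $s>d$. This includes the planar Gaussian free field. Let $\mathsf M_\gamma$ be the chaos $e^{\gamma X-\gamma^2\E X^2/2}dx$ when $|\gamma|<\sqrt{2d}$, and the critical chaos of $\pm X$ when $\gamma=\pm\sqrt{2d}$ (see \cite{Ber,JSW,Po}). Fix $\gamma\in(0,\sqrt{2d})$ and set
\begin{gather}
\mu=\frac{\mathsf M_\gamma}{\mathsf M_\gamma(D)},\qquad \lambda(\theta)=(\theta-1)\Big(d-\frac{\gamma^2\theta}2\Big),\qquad\theta^*=-\theta_*=\frac{\sqrt{2d}}\gamma,\notag\\
W_\theta=\mathsf M_\gamma(D)^{-\theta}\int_De^{\theta(\theta-1)\gamma^2g(x,x)/2}\,\mathsf M_{\theta\gamma}(dx).\label{e:Wg}
\end{gather}
Let $\mathsf d_{n,j}$ be the smallest diameter of a set of $j$ sample points. Let $\mathsf r_n$ be the supremum over $x\in D$ of the distance from $x$ to the sample.

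\begin{theorem}\label{t:gmc}
Theorems~\ref{t:h} and \ref{t:g} and Proposition~\ref{p:j} hold for this measure $\mu$, with $\LL(\theta)=b^{-\lambda(\theta)}$. Moreover, let $\mathbf e$ be a standard exponential variable independent of $X$. The following convergences hold in law, each with its own constant $c\in(0,\infty)$.
\begin{itemize}
\item[(i)] For $j\ge2$ and $\theta=j\wedge\theta^*$, \ $n^\theta(\ln n)^{-\kappa_j}\,\mathsf d_{n,j}^{\lambda(\theta)}\to\mathbf e/(cW_\theta)$.
\item[(ii)] For $\theta=\theta_*$, \ $n^\theta(\ln n)^{-3/2}\,\mathsf r_n^{\lambda(\theta)}\to\mathbf e/(cW_\theta)$.
\item[(iii)] For $\theta\in\{\theta_*,\theta^*\}$, \ $|\ln r|^{3/2}r^{-\lambda(\theta)}\sup_{x\in D}\mu(B(x,r))^\theta\to cW_\theta/\mathbf e$ as $r\to0$.
\end{itemize}
\end{theorem}

\section{Preliminaries}\label{s:pre}

Let $\F_k:=\sigma(Y_l,\,l<k)$ for $k\le\infty$. The letter $C$ denotes finite constants which may change from line to line.

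\subsection{Moments of the total mass}

A family $(T_B)$ indexed by the boxes of one generation is \emph{finitely dependent} if subfamilies at distance larger than a fixed constant are independent. Such a family is the union of boundedly many independent families. If it is centred and finitely dependent given some $\sigma$-field, the Marcinkiewicz--Zygmund inequality therefore gives, for $p>1$,
\begin{equation}\label{e:MZ}
\E\Big|\sum T_B\Big|^p\le C\,\E\Big(\sum T_B^2\Big)^{p/2}.
\end{equation}
When $p\le2$, the right-hand side is at most $C\sum\E|T_B|^p$.

\begin{lemma}\label{l:mom}
If $p>1$ and $\LL(p)<1$, the martingale $m_k=\int_De^{X_k}dx$ is bounded in $L^p$. Every box has positive $Z_1$-mass a.s. If $p>0$ and $-p\in I$, then $\E Z_1(D)^{-p}<\infty$.
\end{lemma}

\begin{pf}
For $B\in\Q_k$, $B\subset D$, let $T_B=\int_B(e^{X_{k+1}}-e^{X_k})dx$. Jensen's inequality gives $\sum\E|T_B|^p\le C\LL(p)^k$. Also $\sum T_B^2\le(m_k+m_{k+1})(\sum|T_B|^p)^{1/p}$. By \eqref{e:MZ} and the Cauchy--Schwarz inequality,
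\[
\|m_{k+1}-m_k\|_p\le C\|m_{k+1}\|_p^{1/2}\,\LL(p)^{k/(2p)}.
\]
The norms $\|m_k\|_p$ are finite and non-decreasing. Hence $\|m_k\|_p\le1+C\|m_k\|_p^{1/2}$, and they are bounded. By (A4) such a $p$ exists, so $Z_1$ has mean measure $dx$. The event $\{Z_1(B)=0\}$ is a tail event, and so it is null.

For negative moments we use the argument known for trees \cite{Li}. Take two boxes $B,B'\subset D$ of some generation $m$, at Euclidean distance at least $Rb^{-m}$. Then $Z_1(D)\ge T(Z+Z')$, where $T=b^{-dm}\inf_{B\cup B'}e^{X_m}$, the variables $Z,Z'$ are copies of $Z_1(D)$, and the three are independent. Choose $p'>p$ with $-p'\in I$. By (A3) and H\"older's inequality, $\E T^{-p'}<\infty$. The distribution function $F$ of $Z_1(D)$ satisfies
\[
F(t)\le\E F(t/T)^2\le\Pp(T<t/t_0)+F(t_0)\,\E F(t/T).
\]
Choose $t_0>0$ with $F(t_0)(1+\E T^{-p'})<1$ and iterate. This gives $F(t)\le Ct^{p'}$.
\end{pf}

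Since $Z_1$ has mean $dx$, we have $\int fe^{X_k}dx\to\int f\,dZ_1$ in $L^1$ for every bounded Borel $f$ of compact support. Applying this to the layers $l\ge k$, conditionally on $\F_k$, shows that $e^{-X_k}Z_1$ is the cascade built from those layers alone.

\subsection{Poissonization}

Given $\psi$ and the layers, let $\Pi$ be a Poisson process on $\R^d\times(0,\infty)$ with intensity $Z_1(dx)\,dt$. We call the second coordinate \emph{time}, and the pair $\xi=(Z_1,\Pi)$ a \emph{configuration}. A locally bounded function $f$ acts on configurations by
\[
f\cdot\xi:=\big(e^fZ_1,\ \{(x,te^{-f(x)}):(x,t)\in\Pi\}\big).
\]
The points of $\psi\cdot\xi$ located in $D$, ranked by time, will be our balls. The $n$-th one arrives at a time $t_n$, and $t_n/n\to1$ a.s.

The configuration $(-X_l)\cdot\xi$ and the layers of index at least $l$ are jointly independent of $\F_l$. With (A2), this gives:
\begin{itemize}
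\item[(I)] Given $\F_l$, the restrictions of $\xi$ and of the layers to two sets at distance at least $Rb^{-l}$ are independent.
\end{itemize}
For $Q=b^{-k}(z+D)$, let $\xi^Q$ be the image of $\xi$ under $x\mapsto b^kx-z$, masses and times being unchanged. Then $\xi^Q=f_Q\cdot\xi_Q$, where $f_Q(x)=X_k(b^{-k}(z+x))-dk\ln b$ and $\xi_Q$ is a copy of $\xi$ independent of $\F_k$.

Fix an integer $w\ge0$. The \emph{window} $Q^+$ of a box $Q$ is the union of the boxes of its generation within distance $w$. We allow $w>0$ only if the law of $Y$ is invariant under all translations. In that case (A3) holds for $Q^+$ too, as one sees by covering $Q^+$ with overlapping translates of $Q$.

Until the end of Section~\ref{s:obs}, we fix $\theta\in I\setminus\{0\}$ with $\varphi(\theta)\ge0$. We call $\theta$ \emph{critical} if $\varphi(\theta)=0$.

\begin{defi}
A \emph{$\theta$-observable} is a measurable function $u\ge0$ of the restriction of a configuration to $D^+$, such that $0<\E u(\xi)^p<\infty$ for some $p>1$, and such that for every configuration $\xi'$ and every $f$,
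\begin{equation}\label{e:obs}
e^{\inf_{D^+}\theta f}\,u(\xi')\le u(f\cdot\xi')\le e^{\sup_{D^+}\theta f}\,u(\xi').
\end{equation}
\end{defi}

For $Q\in\Q_k$ put $u_Q:=\LL(\theta)^{-k}u(\xi^Q)$, and define $u_Q^\psi$ in the same way from $\psi\cdot\xi$. Put also
\[
\zeta_Q:=u(\xi_Q),\qquad O_k(x):=|\theta|\sum_{l<k}\osc_{Q_k(x)^+}Y_l(b^l\,\cdot).
\]
The variable $\zeta_Q$ is independent of $\F_k$. Since $-V_k=\theta(X_k-dk\ln b)-k\ln\LL(\theta)$, we get from \eqref{e:obs}
\begin{equation}\label{e:sand}
e^{-V_k(x)-O_k(x)}\zeta_Q\le u_Q\le e^{-V_k(x)+O_k(x)}\zeta_Q,\qquad x\in Q.
\end{equation}
Windows are nested, so the first $l$ terms of $O_k(x)$ add up to at most $O_l(x)$.

\subsection{Some results on random walks}

When working at generation $k$, let $\Pp^x$ be the probability with density $b^{dk}e^{-V_k(x)}$. Under $\Pp^x$ the layers remain independent. The process $(V_i(x))_{i\le k}$ is a random walk whose step $\Delta$ has a law not depending on $x$. This law is non-arithmetic, has mean $\varphi(\theta)$, and has some exponential moments. Under $\Pp^x$ we omit the argument $x$.

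Give each box $Q$ an independent uniform point $x_Q\in Q$. Let $\Lambda$ be a finite union of boxes. Suppose that $w_Q=F(Q,x_Q)\ge0$ for $Q\in\Q_k$, $Q\subset\Lambda$, where $F$ is random and independent of these points. For $l\le k$ set
\[
\pi_l(x):=\E^x\big[e^{V_k}F(Q_k(x),x)\,\big|\,\F_l\big].
\]
Then $\E[F(Q_k(x),x)\mid\F_l]=b^{-d(k-l)}e^{-V_l(x)}\pi_l(x)$. Hence, for $B\in\Q_l$ with $B\subset\Lambda$,
\begin{equation}\label{e:m1}
\overline w_B:=\E\Big[\sum_{Q\subset B}w_Q\,\Big|\,\F_l\Big]=\int_Bb^{dl}e^{-V_l(x)}\pi_l(x)\,dx,
\qquad \E\sum_{Q\subset\Lambda}w_Q=\int_\Lambda\pi_0(x)\,dx.
\end{equation}
By Jensen's inequality, for $p\ge1$,
\begin{equation}\label{e:mp}
\sum_{B\in\Q_l,\,B\subset\Lambda}\E\,\overline w_B^{\,p}\le\int_\Lambda\E^x\big[e^{-(p-1)V_l}\pi_l^p\big]\,dx.
\end{equation}

Let $S$ be a walk with steps distributed as $\Delta$, started at $a\ge0$. For $y\ge0$ let
\[
\mathcal E_n:=\{S_i\ge0\text{ for }i\le n\},\qquad\mathcal E_n(m,y):=\mathcal E_n\cap\{S_i\ge y\text{ for }m\le i\le n\}.
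\]
Suppose that $\theta$ is critical. We use the following facts, for which see \cite[Section 2]{Ai} and \cite[Section 2]{AS}. Let $h$ be the renewal function of the strict descending ladder heights, normalized so that $h(a)\sim a$ at infinity. It is harmonic for the walk killed below $0$. For some $c_0>0$,
\begin{equation}\label{e:rw1}
\Pp(\mathcal E_n)\le C(1+a)(n+1)^{-1/2},\qquad\sqrt n\,\Pp(\mathcal E_n)\to c_0h(a).
\end{equation}
For $y,v\ge0$ and $m\le7n/8$,
\begin{equation}\label{e:rw2}
\Pp\big(\mathcal E_n(m,y),\ S_n-y\in[v,v+1]\big)\le C(1+a)(1+v)(n+1)^{-3/2}.
\end{equation}
Finally, let $F$ be an a.e.\ continuous function on $\R_+$, bounded by a decreasing exponential. Let $m_n/n\to1/2$, $y_n\to\infty$ and $y_n=O(\ln n)$. Then, uniformly for bounded $a$,
\begin{equation}\label{e:rw3}
n^{3/2}\,\E\big[F(S_n-y_n);\,\mathcal E_n(m_n,y_n)\big]\to h(a)\,\ell(F),
\end{equation}
where $\ell(F)$ is the integral of $F$ against a fixed positive function.

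For $a=0$, \eqref{e:rw3} is \cite[Lemma 2.3]{Ai}, which is uniform in $y_n$. For general $a$, cut the path at the first time $i$ at which it attains its minimum. For large $n$ we have $i<m_n$. The part after $i$ contributes $O(n^{-3/2})$ uniformly in $i$, by \eqref{e:rw2}, and for fixed $i$ the case $a=0$ applies to it. The probabilities that $i$ is a strict descending ladder epoch with $S_i\ge0$ increase with $a$ and add up to $h(a)/h(0)$. Dominated convergence gives \eqref{e:rw3}.

We need these inequalities with the weight $e^{pO_k}$ inserted. For $1\le i\le k$, let $\Delta_i=V_i-V_{i-1}$, and let $\omega_i$ be the term of $O_k$ which comes from the same layer. There are $\delta>0$ and $\rho<1$ such that, for every $p>0$,
\begin{equation}\label{e:om}
\E^x\big[(e^{p\omega_i}-1)e^{\delta|\Delta_i|}\big]\le C_p\,\rho^{k-i}.
\end{equation}
Indeed, $e^{p\omega}-1\le p\,\omega^{1/t}e^{(p+1)\omega}$ for $t\ge1$. As $\theta\in I$, the variable $e^{-\Delta_i+\delta|\Delta_i|}$ is in $L^{t/(t-2)}(\Pp)$ when $\delta$ is small and $t$ is large. H\"older's inequality and (A3) give \eqref{e:om} with $\rho=b^{-\alpha/t}$.

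We take $\delta<1/8$ so small that $\rho_1:=\rho\,\E^xe^{\delta|\Delta|}<1$, and so that $\E^xe^{-\delta\Delta}<1$ if $\varphi(\theta)>0$. We put $q:=1+\delta$. When an observable is given, we also require $\E\zeta_Q^q<\infty$. Any smaller $\delta>0$ has the same properties.

\begin{lemma}\label{l:bal}
Let $(\Delta_i,\omega_i)_{i\le n}$ be independent pairs, where the $\Delta_i$ are the steps of $S$, $\omega_i\ge0$, and $\E[(e^{\omega_i}-1)e^{\delta|\Delta_i|}]\le C_0\rho^{n-i}$. Let $\omega=\sum\omega_i$. Then
\begin{equation}\label{e:b0}
\E e^\omega\le C\qquad\text{and}\qquad\E e^{\omega-\delta(S_n-a)}\le C\,(\E e^{-\delta\Delta_1})^n.
\end{equation}
If $\theta$ is critical, $y\ge0$ and $m\le0.7\,n$, then
\begin{align}
\E[e^\omega;\,\mathcal E_n]&\le C(1+a)(n+1)^{-1/2},\label{e:b1}\\
\E[e^{\omega-\delta(S_n-y)};\,\mathcal E_n(m,y)]&\le C(1+a)(n+1)^{-3/2}.\label{e:b2}
\end{align}
If the expectation is restricted to $\{\omega_1+\dots+\omega_{n-M}>\eta\}$, with $\eta>0$, then the first bound in \eqref{e:b0} and the bounds \eqref{e:b1}, \eqref{e:b2} gain a factor $C_\eta\rho_1^{M/2}$.
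\end{lemma}

\begin{pf}
The bounds \eqref{e:b0} follow from independence and $\sum\rho^i<\infty$. For \eqref{e:b2}, write
\[
e^\omega=1+\sum_{i=1}^n(e^{\omega_i}-1)\,e^{\omega_{i+1}+\dots+\omega_n}.
\]
The term $1$ is handled by \eqref{e:rw2}. If $i-1\ge0.8\,n$, keep the constraints up to time $i-1$ only. By \eqref{e:rw2} and independence, the $i$-th term contributes at most
\[
C(1+a)n^{-3/2}\,\rho^{n-i}\prod_{l>i}\E e^{\omega_l+\delta|\Delta_l|}\le C(1+a)n^{-3/2}\rho_1^{n-i}.
\]
If $i-1<0.8\,n$, use $S_n\ge y$ to drop the factor $e^{-\delta(S_n-y)}$. The contribution is then at most $C\rho^{n-i}\le Cn^{-3/2}\rho^{(n-i)/2}$. Summing over $i$ gives \eqref{e:b2}. The proof of \eqref{e:b1} is the same, with \eqref{e:rw1}.

On $\{\omega_1+\dots+\omega_{n-M}>\eta\}$, the terms with $i\le n-M$ add up to at least $(1-e^{-\eta})e^\omega$. Summing only those terms proves the last assertion.
\end{pf}

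\subsection{The measures $Z_\theta$}

\begin{lemma}\label{l:conc}
For $Q\in\Q_k$, $Q\subset\Lambda$, let $w_Q\ge0$ be a function of $x_Q$ and of the restrictions of $\xi$ and the layers to $Q^+$. Let $\overline w_B=\E[\sum_{Q\subset B}w_Q\mid\F_l]$ for $B\in\Q_l$. If $\Lambda$ is a union of boxes of generation $r\le k$, then
\[
\E\Big|\sum_Qw_Q-\E\Big[\sum_Qw_Q\,\Big|\,\F_r\Big]\Big|^q\le C\sum_{l=r+1}^k\sum_{B\in\Q_l}\E\,\overline w_B^{\,q}+C\sum_Q\E w_Q^q.
\]
\end{lemma}

\begin{pf}
The difference is the sum of the martingale increments $\sum_{B\in\Q_l}(\overline w_B-\E[\overline w_B\mid\F_{l-1}])$, $r<l\le k$, and of $\sum_Q(w_Q-\E[w_Q\mid\F_k])$. Since $q\le2$, Burkholder's inequality bounds its $q$-th moment by $C$ times the sum of theirs. By (A2) and (I), \eqref{e:MZ} applies to each increment.
\end{pf}

For critical $\theta$ and $A>0$, define
\begin{gather*}
\B_l(x):=\{V_i(x)\ge-A\text{ for }i\le l\},\qquad\Omega_A:=\{V_i(x)\ge-A\text{ for all }i\ge0,\ x\in\Lambda\},\\
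Z^A_l(dx):=h(V_l(x)+A)\,\one_{\B_l(x)}\,b^{dl}e^{-V_l(x)}\,dx.
\end{gather*}
For non-critical $\theta$, let $\B_l(x)$ and $\Omega_A$ be the sure event, and let $Z_l^A(dx):=b^{dl}e^{-V_l(x)}dx$. In both cases $(Z_l^A)_l$ is a martingale.

\begin{lemma}\label{l:Z}
We have $\Pp(\Omega_A)\to1$ as $A\to\infty$. The measure $Z_\theta$ exists. It a.s.\ charges every box, and it a.s.\ does not charge a given Lebesgue-null set. For each box $B\subset\Lambda$, $Z_l^A(B)$ converges in $L^1$ to a limit which equals $Z_\theta(B)$ on $\Omega_A$.
\end{lemma}

\begin{pf}
Let $\theta$ be critical, and let $l$ be the first index with $\inf_\Lambda V_l<-A$. Then some $B\in\Q_l$ satisfies $\B_{l-1}(x_B)$ and $V_l(x_B)<O_l(x_B)-A$. At this point, $e^{V_l}\le e^{-A}e^{2O_l-\delta(V_l+A)}$. By \eqref{e:m1}, and by \eqref{e:b2} for the first $l-1$ steps, the mean number of such boxes is at most $C(1+A)e^{-A}l^{-3/2}$. Summing over $l$ proves the first claim.

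Apply Lemma~\ref{l:conc} to $w_Q=Z_k^A(Q)$, $Q\subset D$, with $r=0$. Then $\overline w_B=Z_l^A(B)$. As in \eqref{e:mp}, $\sum_B\E\,\overline w_B^{\,q}$ is at most $(\E^xe^{-\delta\Delta})^l$ in the non-critical case. In the critical case it is at most $C_Al^{-3/2}$, by \eqref{e:rw2}. So $Z_l^A(D)$ is bounded in $L^q$. Therefore $Z^A_l$ converges to a random measure whose mean is a positive multiple of $dx$, and on each box the convergence holds a.s.\ and in $L^1$.

In the critical case, the martingale $\int_\Lambda b^{dl}e^{-V_l}dx$ tends to $0$ a.s., because its expectation on $\Omega_A$ tends to $0$ by \eqref{e:rw1}. Since $h(v+A)\sim v$, the measures $V_l\,b^{dl}e^{-V_l}dx$ and $Z_l^A$ have the same limit in $\Lambda$ on $\Omega_A$. Moreover $Z_\theta(B)=\lim\int_B(1+|V_l|)b^{dl}e^{-V_l}dx$ a.s.

Changing finitely many layers multiplies this last integral by a factor bounded above and below. The same holds for $Z_l^A(B)$ in the non-critical case. So $\{Z_\theta(B)>0\}$ is a tail event up to a null set. It has positive probability, hence probability one.
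\end{pf}

\section{Study of the observables}\label{s:obs}

Let $u$ be a $\theta$-observable. In the next two statements, $\Lambda$ is a bounded Jordan measurable set and $Q$ ranges over the boxes of $\Q_k$ contained in $\Lambda$. The function $\psi$ is any random continuous function, not necessarily normalized. The constants $c$ depend neither on $\Lambda$ nor on $\psi$.

\begin{prop}\label{p:sum}
Let $\beta_k=\sqrt k$ if $\theta$ is critical, and $\beta_k=1$ otherwise. There is $c\in(0,\infty)$ such that, in probability,
\[
\beta_k\sum_Qu_Q^\psi\to c\int_\Lambda e^{\theta\psi}\,dZ_\theta\qquad\text{and}\qquad\beta_k\max_Qu_Q^\psi\to0.
\]
\end{prop}

\begin{prop}\label{p:max}
Let $\theta$ be critical. There is $c\in(0,\infty)$ such that, for every $s>0$,
\[
\Pp\Big(k^{3/2}\max_Qu_Q^\psi\le s\Big)\to\E\exp\Big(-\frac cs\int_\Lambda e^{\theta\psi}\,dZ_\theta\Big).
\]
\end{prop}

\subsection{Flattening the early layers}\label{s:flat}

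Both proofs use the following approximation. Fix integers $K\ge0$ and $M>M_1\ge1$. Call $x$ \emph{good} if $Q_{k-M_1}(x)$ contains the windows of all the boxes $Q'\in\Q_k$ within distance $K$ of $Q_k(x)$. The proportion of bad points is at most $C_Kb^{-M_1}$.

For good $x$ and such $Q'$, let $\tilde u_{Q'}$ be obtained from $u_{Q'}$ by replacing the function $X_{k-M}$ in $f_{Q'}$ with the constant $X_{k-M}(x)$. These variables have two properties.
\begin{itemize}
\item[(F1)] Under $\Pp^x$, the variables $e^{V_{k-M}}\tilde u_{Q'}$ and the last $M$ steps of the walk are jointly independent of $\F_{k-M}$. Their joint law, and the goodness of $x$, depend on $(k,x)$ only through $z=b^{k-M}x$ modulo $\mathbb Z^d$.
\item[(F2)] The variable $\tilde u_{Q_k(x)}$ satisfies \eqref{e:sand} at $x$. Moreover $e^{-O'}u_{Q'}\le\tilde u_{Q'}\le e^{O'}u_{Q'}$, where
\[
O':=|\theta|\sum_{l<k-M}\osc_{Q_{k-M_1}(x)}Y_l(b^l\,\cdot).
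\]
\end{itemize}
If we replace the first $k-M$ terms of $O_k$ by the larger terms of $O'$, then \eqref{e:om} still holds, with constants depending on $M_1$ but not on $M$. By Lemma~\ref{l:bal}, restricting to $\{O'>\eta\}$ thus gains a factor $C_{M_1,\eta}\,\rho_1^{M/2}$. The errors below will be bounded by constant multiples of
\begin{equation}\label{e:err}
b^{-M_1}+\eta+C_{M_1,\eta}\,\rho_1^{M/2},\qquad 0<\eta<1.
\end{equation}
This is made arbitrarily small by choosing first $M_1$ and $\eta$, and then $M$.

We shall also use Fej\'er's lemma: if $f$ is integrable and $G$ is bounded and $\mathbb Z^d$-periodic, then $\int f(x)G(b^kx)\,dx\to\int f\cdot\int_DG$.

\subsection{Sums}

\begin{pf}[Proof of Proposition~\ref{p:sum}]
By \eqref{e:obs}, the continuity of $\psi$ and $Z_\theta(\partial\Lambda)=0$, it suffices to treat the case where $\psi=0$ and $\Lambda$ is a box. Put $w_Q=\beta_ku_Q\one_{\B_k(x_Q)}$. On $\Omega_A$ this equals $\beta_ku_Q$. Constants may depend on $A$.

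\emph{Concentration.} If $\theta$ is not critical, \eqref{e:sand} and \eqref{e:b0} give $\pi_l\le Ce^{O_l}$. The right-hand side of \eqref{e:mp}, with $p=q$, then decays exponentially in $l$. If $\theta$ is critical, \eqref{e:b1} gives
\[
\pi_l\le C\Big(\frac k{k-l+1}\Big)^{1/2}(1+V_l+A)\,e^{O_l}\one_{\B_l}.
\]
By \eqref{e:b2} with $\delta/2$ in place of $\delta$, the right-hand side of \eqref{e:mp} is then at most $Cl^{-3/2}k/(k-l+1)$. In both cases,
\[
\sum_Q\E w_Q^q\le C\beta_k^q\int_\Lambda\E^x[e^{-\delta V_k+qO_k};\B_k]\,dx\to0.
\]
This proves the assertion on the maximum. Lemma~\ref{l:conc} now gives
\begin{equation}\label{e:c}
\lim_{r\to\infty}\limsup_{k\to\infty}\E\Big|\sum w_Q-\E\Big[\sum w_Q\,\Big|\,\F_r\Big]\Big|=0.
\end{equation}

\emph{The conditional mean.} Compute it by \eqref{e:m1}, and use Section~\ref{s:flat} with $K=0$. Discard the bad points and replace $u_Q$ by $\tilde u_Q$. By (F2),
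\[
e^{V_k}|u_Q-\tilde u_Q|\le(2\eta+\one_{O'>\eta})\,e^{O_k}\zeta_Q.
\]
So the error in $L^1$ is at most $C$ times \eqref{e:err}. Next replace $\B_k$ by $\B_{k-M}$. In the critical case, $V_{k-M}+A\le\sum_{i>k-M}|\Delta_i|$ on $\B_{k-M}\setminus\B_k$, so by \eqref{e:b2} this costs at most $C_M/k$. By (F1), what remains is
\[
\int_\Lambda b^{dr}e^{-V_r(x)}\,\beta_k\Pp^x(\B_{k-M}\mid\F_r)\,G(b^{k-M}x)\,dx,
\]
where $G$ is the periodic function given by $G(b^{k-M}x)=\one_{x\text{ good}}\,\E^x[e^{V_k}\tilde u_{Q_k(x)}]$.

By \eqref{e:rw1}, Fej\'er's lemma and dominated convergence, this tends in $L^1$ to $c_{M_1,M}Z_r^A(\Lambda)$. The constant $c_{M_1,M}$ does not depend on $A$, $r$ or $\Lambda$. By \eqref{e:sand} and \eqref{e:b0} it is bounded above. For large $M_1$ it is bounded below too, since $\E^xe^{-O_k}\ge1/\E^xe^{O_k}$.

Let \eqref{e:err} tend to $0$ along a sequence for which $c_{M_1,M}$ converges, say to $c$. We obtain $\E[\sum w_Q\mid\F_r]\to cZ_r^A(\Lambda)$ in $L^1$. We conclude by \eqref{e:c} and Lemma~\ref{l:Z}, letting $r$ and then $A$ tend to infinity.
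\end{pf}

\subsection{Maxima}

In this subsection $\theta$ is critical and $y_k:=\frac32\ln k$. The set $\Lambda$ is a finite union of boxes unless stated otherwise.

\subsubsection{Upper bound}

We first show that a box with a large value respects a second barrier. The split according to the time of the minimum follows \cite[Section 3.1]{Ai}.

\begin{lemma}\label{l:loc}
For each $k$, let $(u_Q)_{Q\in\Q_k}$ be any variables satisfying the upper bound in \eqref{e:sand}, with $\zeta_Q$ independent of $\F_k$ and $\E\zeta_Q^q\le\sigma$. Then, for $A'\ge1$,
\[
\limsup_k\Pp\Big(\Omega_A,\ \exists Q\subset\Lambda:\ k^{3/2}u_Q>1,\ \min_{k/2\le i\le k}V_i(x_Q)<y_k-A'\Big)\le C_A(1+\sigma)e^{-A'/8}.
\]
Moreover, $\limsup_k\Pp(k^{3/2}\max_{Q\subset\Lambda}u_Q>1)$ is bounded by a function of $\sigma$ which tends to $0$ with $\sigma$.
\end{lemma}

\begin{pf}
By Markov's inequality,
\begin{equation}\label{e:mk}
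e^{V_k}\,\Pp\big(k^{3/2}e^{-V_k+O_k}\zeta_Q>1\,\big|\,\F_k\big)\le\sigma k^{3/2}e^{-\delta(V_k-y_k)+2O_k}.
\end{equation}
Consider a box $Q$ as in the statement. Let $l\in[k/2,k]$ be a time at which the minimum is attained. Let $m>A'-1$ be the integer such that $y\le V_l(x_Q)<y+1$, where $y:=y_k-m-1$. On $\Omega_A$ we have $m\le y_k+A$.

\emph{Case 1: $k-l\le\min(e^{m/2},k/4)$.} We count the ancestor $B\in\Q_l$ of $Q$. Put $o=\lceil O_l(x_B)\rceil$. Then $\B_l(x_B)$ holds, $V_i(x_B)\ge y-o$ for $k/2\le i\le l$, and $V_l(x_B)\le y+1+o$. With $y'=\max(y-o,-A)$, it follows that at $x_B$
\[
e^{V_l}\le Ce^{y-2o}\,e^{4O_l-\delta(V_l-y')}.
\]
By \eqref{e:m1} and \eqref{e:b2}, the mean number of such $B$ is at most $C_Ae^{-m-2o}$. The sum over $o$, $l$ and $m$ is at most $C_Ae^{-A'/2}$.

\emph{Case 2: $k-l>e^{m/2}$ or $l<3k/4$.} We count the boxes $Q$ themselves, using \eqref{e:m1} and \eqref{e:mk}, and we cut the walk at time $l$. By \eqref{e:b2}, the part after $l$ contributes at most $Ce^{\delta m}(k-l+1)^{-3/2}$. The part before $l$ is
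\[
\E^x\big[e^{2O_l};\ \B_l,\ V_i\ge y\text{ for }k/2\le i\le l,\ V_l<y+1\big].
\]
By \eqref{e:b2}, this is at most $C_Ak^{-3/2}$ if $l\ge3k/4$. Ignoring the second barrier, it is at most $C_Ae^{\delta y}k^{-3/2}$ for every $l\ge k/2$. The total is therefore at most
\[
C_A\sigma\sum_{m>A'-1}e^{\delta m-m/4}+C_A\sigma\,k^{3\delta/2-1/2}\ln k.
\]
Since $\delta<1/8$, the first claim follows.

By \eqref{e:mk} and \eqref{e:b2}, the mean number of boxes with $k^{3/2}u_Q>1$ which respect both barriers is at most $C_{A,A'}\sigma$. Choosing $A$, then $A'$, then $\sigma$ proves the second claim.
\end{pf}

\subsubsection{Convergence}

\begin{pf}[Proof of Proposition~\ref{p:max}]
Let $\Lambda$ be a finite union of boxes of generation $r_0$. Let $s$ be a deterministic positive function, constant on each of them. We shall prove that, for every $\F_\infty$-measurable $\Xi\in[0,1]$,
\begin{equation}\label{e:st}
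\E\big[\Xi;\ k^{3/2}u_Q\le s\text{ for all }Q\subset\Lambda\big]\to\E\Big[\Xi\exp\Big(-c\int_\Lambda s^{-1}dZ_\theta\Big)\Big].
\end{equation}
This implies the proposition. Indeed, squeeze a Jordan measurable set between two finite unions of boxes. With high probability, $\psi$ is uniformly close there to a random step function chosen from a finite list. Given $\F_\infty$, this choice is independent of $\xi$. It remains to apply \eqref{e:st} to each function in the list, with $\Xi$ the conditional probability that it is chosen, and to use \eqref{e:obs}.

\medskip
\emph{Step 1: marks and leaders.} Fix $\varepsilon>0$, and let $\chi(t)=\min(1,\varepsilon^{-1}\ln^+t)$. Given everything else, \emph{mark} the boxes $Q\subset\Lambda$ of generation $k$ independently, with probabilities $\chi(k^{3/2}u_Q/s)$.

Put $R_1=R+2w+1$ and $K=R_1b^J$, with $J\ge1$. A marked box is a \emph{leader} if no marked box within distance $K$ precedes it in lexicographic order. Let
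\[
y(x):=y_k-A'-\ln s(x),\qquad\mathcal C(x):=\B_k(x)\cap\{V_i(x)\ge y(x)\text{ for }k/2\le i\le k\}.
\]
Let $N$ be the number of leaders $Q$ for which $\mathcal C(x_Q)$ holds. If some box is marked, then the first marked box is a leader. By Lemma~\ref{l:loc},
\begin{equation}\label{e:s1}
\limsup_k\Pp(N=0\text{ and some box is marked})\le\Pp(\Omega_A^c)+C_Ae^{-A'/8}.
\end{equation}
Here and below, constants depend on $\Lambda$ and $s$ only through bounds on $\sup_\Lambda|x|$ and $|\ln s|$. In Steps 2--4 they may depend on $A$, $A'$ and $\varepsilon$.

\medskip
\emph{Step 2: the conditional mean.} We claim that, for $r\ge r_0$,
\begin{equation}\label{e:s2}
\E[N\mid\F_r]\to c'\int_\Lambda s^{-1}dZ_r^A\quad\text{in }L^1,
\end{equation}
where $c'<\infty$ depends on $\varepsilon$, $A'$ and $J$, but not on $A$, $r$, $s$ or $\Lambda$.

Given $\xi$ and the layers, the probability that $Q$ is a leader is
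\[
\chi(k^{3/2}u_Q/s)\prod_{Q'}\big(1-\chi(k^{3/2}u_{Q'}/s)\big),
\]
where $Q'\subset\Lambda$ ranges over the preceding boxes within distance $K$. In \eqref{e:m1}, discard the bad points and replace each $u_{Q'}$ by $\tilde u_{Q'}$. For good $x$ and large $k$, all the boxes within distance $K$ lie in one box of generation $r_0$. By (F2), the product changes by at most
\[
(C_K\eta+\one_{O'>\eta})\,\one\{k^{3/2}e^{-V_k+O_k}\zeta_Q>s\}.
\]
By \eqref{e:mk} and Lemma~\ref{l:bal}, the total error in $L^1$ is at most $C_K$ times \eqref{e:err}.

Now put $v=V_{k-M}-y(x)$. Then
\[
k^{3/2}\tilde u_{Q'}/s=e^{A'-v}\,e^{V_{k-M}}\tilde u_{Q'},\qquad e^{V_k}=k^{3/2}s^{-1}e^{v-A'}e^{V_k-V_{k-M}}.
\]
Multiply the modified product by $e^{V_k}$ and by the indicator that $V_i\ge y(x)$ for $k-M<i\le k$. By (F1), its $\Pp^x$-expectation given $\F_{k-M}$ has the form $k^{3/2}s^{-1}F_z(v)$, where the function $F_z$ does not depend on $k$, $A$, $r$ or $s$. Set $F_z=0$ at bad points.

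As in \eqref{e:mk}, $F_z(v)\le C_Me^{-\delta v}$. Since $\chi$ is continuous, $F_z$ can be discontinuous at $v$ only if $-v$ is an atom of the minimum of the walk over its last $M$ steps. So \eqref{e:rw3} applies to $F_z$, for the walk $V+A$ between times $r$ and $k-M$. For each $z$, the modified $\pi_r$ therefore converges to
\[
s^{-1}\one_{\B_r}\,h(V_r+A)\,\ell(F_z),
\]
uniformly over bounded values of $V_r$. By \eqref{e:rw2} it is at most $C_M(1+V_r+A)\one_{\B_r}$.

As $x$ ranges over $\Lambda$, the variable $z$ is uniformly distributed and $V_r(x)$ is a.s.\ bounded. Hence the error in this convergence integrates to $o(1)$. Fej\'er's lemma and dominated convergence show that the modified mean tends in $L^1$ to
\[
\int_D\ell(F_z)\,dz\cdot\int_\Lambda s^{-1}dZ_r^A.
\]
As \eqref{e:err} tends to $0$, the first factor is Cauchy, because all these limits approximate the same sequence $\E[N\mid\F_r]$. This proves \eqref{e:s2}.

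\medskip
\emph{Step 3: pairs.} Let $E_Q$ be the event that $Q$ is marked and $\mathcal C(x_Q)$ holds. In this step $\pi_l$ refers to $w_Q=\one_{E_Q}$. We claim that, for large $k$ and $0<l<k$,
\begin{equation}\label{e:s3}
\E^x[e^{-V_l}\pi_l^2]\le C\min(l,k-l)^{-3/2}.
\end{equation}
If $l<k/2$, then \eqref{e:mk} and \eqref{e:b2} give $\pi_l\le C(1+V_l+A)e^{2O_l}\one_{\B_l}$. A second application of \eqref{e:b2} gives \eqref{e:s3}.

If $l\ge k/2$, then $\pi_l$ vanishes unless both barriers are respected up to time $l$. In that case
\[
\pi_l\le Ck^{3/2}(k-l+1)^{-3/2}(1+V_l-y)e^{2O_l},\qquad y=y(x).
\]
Since $e^{-y}\le Ck^{-3/2}$, the left-hand side of \eqref{e:s3} is at most
\[
Ck^{3/2}(k-l+1)^{-3}\,\E^x\big[e^{4O_l-\delta(V_l-y)};\text{ both barriers respected up to }l\big].
\]
The last expectation is $O(k^{-3/2})$ for $l\ge3k/4$, by \eqref{e:b2}. It is $O(1)$ for $l<3k/4$, by \eqref{e:b0}. This proves \eqref{e:s3}.

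Say that two boxes $Q,Q'\in\Q_k$ form a pair of \emph{type} $l$ if their distance lies in $(R_1b^{k-l},R_1b^{k-l+1}]$. By (I), $E_Q$ and $E_{Q'}$ are then independent given $\F_l$. Therefore
\[
\Pp(E_Q\cap E_{Q'})\le\tfrac12\E\big[\Pp(E_Q\mid\F_l)^2+\Pp(E_{Q'}\mid\F_l)^2\big].
\]
Each box belongs to at most $Cb^{d(k-l)}$ pairs of type $l$. By Jensen's inequality over $x_Q$,
\begin{equation}\label{e:pairs}
\sum_{(Q,Q')\text{ of type }l}\Pp(E_Q\cap E_{Q'})\le C\int_\Lambda\E^x[e^{-V_l}\pi_l^2]\,dx\le C\min(l,k-l)^{-3/2}.
\end{equation}
The constant does not depend on $J$.

\medskip
\emph{Step 4: Poisson approximation.} For $B\in\Q_r$, let $N_B$ be the part of $N$ which comes from $B$. Call two boxes of $\Q_r$ \emph{neighbours} if their distance is at most $R+1$. For large $k$, (I) shows that given $\F_r$, the variable $N_B$ is independent of the family of those $N_{B'}$ for which $B'$ is not a neighbour of $B$.

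Let $N_2$ be the number of ordered pairs of distinct boxes counted by $N$ whose ancestors in $\Q_r$ are equal or neighbours. Two leaders are at distance larger than $K$, so such a pair has a type in $[r,k-J]$. By \eqref{e:pairs},
\[
\E N_2\le C(r^{-1/2}+J^{-1/2}).
\]
By \eqref{e:mp} and \eqref{e:s3}, we also have $\E\sum_B\E[N_B\mid\F_r]^2\le Cr^{-3/2}$.

The Chen--Stein bound of \cite[Theorem 1]{AGG} concerns events $A_i$, each independent of the family of its non-neighbours. It states that
\begin{equation}\label{e:CS}
\Big|\Pp(\text{no }A_i\text{ occurs})-e^{-\sum\Pp(A_i)}\Big|\le\sum_{i\sim i'}\Pp(A_i)\Pp(A_{i'})+\sum_{i\sim i',\,i\ne i'}\Pp(A_i\cap A_{i'}),
\end{equation}
where $i\sim i'$ means equal or neighbours. Apply it to the events $\{N_B\ge1\}$, given $\F_r$, and note that $0\le N-\sum_B\one_{N_B\ge1}\le N_2$. We get
\[
\E\big|\Pp(N=0\mid\F_r)-e^{-\E[N\mid\F_r]}\big|\le C(r^{-1/2}+J^{-1/2}).
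\]
Combine this with \eqref{e:s1} and \eqref{e:s2}. Approximate $\Xi$ by $\E[\Xi\mid\F_r]$ and let $r\to\infty$. By Lemma~\ref{l:Z},
\begin{multline*}
\limsup_k\Big|\E[\Xi;\text{ no mark}]-\E\Big[\Xi\exp\Big(-c'\int_\Lambda s^{-1}dZ_\theta\Big)\Big]\Big|\\
\le2\Pp(\Omega_A^c)+C_Ae^{-A'/8}+C_{A,A'}J^{-1/2}.
\end{multline*}
Choose a sequence of triples $(A,A',J)$ along which the right-hand side tends to $0$ for all $\Lambda$ and $s$, and along which $c'$ tends to some $c_\varepsilon\in[0,\infty]$. Then
\begin{equation}\label{e:s4}
\E[\Xi;\text{ no mark}]\to\E\Big[\Xi\exp\Big(-c_\varepsilon\int_\Lambda s^{-1}dZ_\theta\Big)\Big].
\end{equation}

\medskip
\emph{Step 5: the constant.} The second claim of Lemma~\ref{l:loc}, applied to $u_Q/s$ with $s$ large, shows that $c_\varepsilon<\infty$.

For positivity, take $\Lambda=D$, $s=1$, $A=1$ and $N_0=\sum_Q\one_{E_Q}$. By \eqref{e:rw3} and \eqref{e:b2}, for large $k$,
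\[
\Pp^x(\mathcal C,\ V_k\le y+1,\ O_k\le T)\ge(c_1-Ce^{-T})k^{-3/2},
\]
where $c_1>0$ and $C$ depend neither on $A'$ nor on $x$. Fix $T$ with $Ce^{-T}<c_1$. On this event, \eqref{e:sand} shows that $Q_k(x)$ is marked as soon as $\zeta_{Q_k(x)}\ge e^{\varepsilon+T+1-A'}$. For $A'$ large, this independent event has positive probability. Since $e^{V_k}\ge e^{-A'}k^{3/2}$ on $\mathcal C$, \eqref{e:m1} gives $\liminf\E N_0>0$.

On the other hand $\E N_0\le C$, by \eqref{e:mk} and \eqref{e:b2}. Pairs at distance at most $R_1b$ contribute at most $C\E N_0$ to $\E N_0^2$, and \eqref{e:pairs} bounds the other pairs. Hence $\E N_0^2\le C$. So $\liminf\Pp(N_0\ge1)>0$, and $c_\varepsilon>0$.

Finally,
\[
\{k^{3/2}u_Q\le s\text{ for all }Q\}\subset\{\text{no mark}\}\subset\{k^{3/2}u_Q\le e^\varepsilon s\text{ for all }Q\}.
\]
With \eqref{e:s4}, this gives $c_\varepsilon\le e^{\varepsilon'}c_{\varepsilon'}$ for all $\varepsilon,\varepsilon'>0$. So $c_\varepsilon$ has a limit $c\in(0,\infty)$ as $\varepsilon\to0$, and \eqref{e:st} follows.
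\end{pf}

\section{Study of the heights}\label{s:h}

We prove Theorem~\ref{t:h}. Let $\tau$ be the time at which the $j$-th point of a configuration arrives in $D$. For the configuration $\xi$, we have $\tau=\Gamma_j/Z_1(D)$, where $\Gamma_j$ is a gamma variable of parameter $j$ independent of $Z_1$. Let $\tau_Q$ be the time at which the $j$-th point of $\psi\cdot\xi$ arrives in $Q$. Then
\[
\{H_{n,j}\le k\}=\Big\{\min_{Q\in\Q_k,\,Q\subset D}\tau_Q>t_n\Big\}.
\]
The function $t\mapsto\E\exp(-cW_\theta\LL(\theta)^t)$ is a continuous distribution function. By monotonicity, it is enough to consider $k=\overline H_n+O(1)$. Since $k/\ln n$ then converges to a positive constant, it suffices to show that
\begin{equation}\label{e:goal}
n^\theta\LL(\theta)^kk^{-\kappa_j}\to v\in(0,\infty)\quad\Longrightarrow\quad\Pp(\min\tau_Q>n)\to\E e^{-cvW_\theta}.
\end{equation}
We have replaced $t_n$ by $n$. This is legitimate because $t_n/n\to1$ and the limit is continuous in $v$.

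\subsection{The case $j>\theta^*$}

Here $\theta=\theta^*$. Take $u=\tau^{-\theta}$, which satisfies \eqref{e:obs} with $w=0$. For $p>1$ close to $1$, we have $p\theta<j$ and $\LL(p\theta)<1$. By Lemma~\ref{l:mom},
\begin{equation}\label{e:key}
\E u(\xi)^p=\E\big[\Gamma_j^{-p\theta}\big]\,\E\big[Z_1(D)^{p\theta}\big]<\infty.
\end{equation}
So $u$ is a $\theta$-observable, and $u_Q^\psi=\LL(\theta)^{-k}\tau_Q^{-\theta}$. The event in \eqref{e:goal} is $\{k^{3/2}\max u_Q^\psi<1/v+o(1)\}$, and Proposition~\ref{p:max} gives the result.

\subsection{The case $j\le\theta^*$}\label{s:sub}

Here $\theta=j$. For later use we argue a little more generally. Let $\mathcal A\subset(D^+)^j$ be a symmetric Borel set which contains $B^j$ for some box $B$. Assume that its translates by the diagonal action of $\mathbb Z^d$ are disjoint. For the heights, $\mathcal A=D^j$.

Let $\mathcal A_Q$ be the image of $\mathcal A$ under the affine map $x\mapsto b^{-k}(z+x)$ from $D$ to $Q$. Let $N_Q$ be the number of $j$-element sets of points of $\psi\cdot\xi$ which have arrived by time $n$ and form a tuple of $\mathcal A_Q$.

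By Lemma~\ref{l:mom}, $u=Z_1^{\otimes j}(\mathcal A)$ and $Z_1(D^+)^j$ are $j$-observables. Given $\mu$, the mean of $N_Q$ is $m_Q=n^j\LL(j)^ku_Q^\psi/j!$. Since $k^{\kappa_j}=\beta_k$, Proposition~\ref{p:sum} gives, in probability,
\[
\sum_{Q\subset\Lambda}m_Q\to cv\int_\Lambda e^{j\psi}dZ_j,\qquad\eta_n:=n\max_{Q\subset\Lambda}\mu(Q^+)\to0.
\]
Condition on $\mu$, and call two boxes neighbours if their windows meet. Suppose that $N_Q\ge2$, or that $N_QN_{Q'}\ge1$ for a neighbour $Q'\ne Q$. Then each set counted by $N_Q$ is accompanied by a further point in $Q^+$ or in a neighbouring window. Mecke's formula therefore gives
\[
(1-C\eta_n)m_Q\le\Pp(N_Q\ge1\mid\mu)\le m_Q,\qquad\Pp(N_QN_{Q'}\ge1\mid\mu)\le C\eta_nm_Q.
\]
Also $m_Q\le\eta_n^j$. By \eqref{e:CS}, the difference $\Pp(\text{all }N_Q=0\mid\mu)-\exp(-\sum m_Q)$ tends to $0$ in probability. Hence
\begin{equation}\label{e:tup}
\Pp(N_Q=0\text{ for all }Q\subset\Lambda)\to\E\exp\Big(-cv\int_\Lambda e^{j\psi}dZ_j\Big).
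\end{equation}
This contains \eqref{e:goal}, and Theorem~\ref{t:h} is proved.\hfill$\square$

\section{Study of the saturation levels}\label{s:g}

\subsection{Fixed thresholds}

\begin{pf}[Proof of Theorem~\ref{t:g}]
Let $\theta=\theta_*<0$, and take again $u=\tau^{-\theta}$. Now \eqref{e:key} holds for every $j\ge1$. Indeed, $\Gamma_j$ has all positive moments, and $p\theta\in I$ for $p$ close to $1$, so that Lemma~\ref{l:mom} applies. Thus $u$ is a $\theta$-observable, and
\[
\{G_{n,j}>k\}=\{\max\tau_Q\le t_n\}=\big\{k^{3/2}\max u_Q^\psi\le k^{3/2}\LL(\theta)^{-k}t_n^{-\theta}\big\}.
\]
If $n^\theta\LL(\theta)^kk^{-3/2}\to v\in(0,\infty)$, the probability of this event tends to $\E e^{-cvW_\theta}$, by Proposition~\ref{p:max}. We conclude by monotonicity, as in Section~\ref{s:h}.
\end{pf}

\subsection{Growing thresholds}

\begin{pf}[Proof of Proposition~\ref{p:j}]
We treat heights and saturation levels together, with $\theta=\theta^*$ and $\theta=\theta_*$ respectively. By Lemma~\ref{l:mom}, $u=Z_1(D)^\theta$ is a $\theta$-observable, and $u_Q^\psi=\LL(\theta)^{-k}\mu(Q)^\theta$. Proposition~\ref{p:max} gives the assertions on the masses.

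For a given generation, $\tau_Q=\Gamma_Q/\mu(Q)$, where the $\Gamma_Q$ are independent gamma variables of parameter $j$, independent of $\psi$ and the layers. Thus
\[
\LL(\theta)^{-k}(\tau_Q/j)^{-\theta}=u_Q^\psi\,T_Q,\qquad T_Q:=(\Gamma_Q/j)^{-\theta},
\]
and $T_Q\to1$ in $L^q$ as $j\to\infty$. It suffices to show that $k^{3/2}\max u_Q^\psi T_Q$ and $k^{3/2}\max u_Q^\psi$ have the same limit law as $j,k\to\infty$.

At a box where $u_Q^\psi$ is maximal, $T_Q\to1$ in probability. This gives one inequality. For the other, fix $\eta>0$. The boxes with $T_Q\le1+\eta$ contribute at most $(1+\eta)k^{3/2}\max u_Q^\psi$. For the remaining ones, apply the second claim of Lemma~\ref{l:loc} to constant multiples of $u_QT_Q\one_{T_Q>1+\eta}$, for which $\sigma\to0$. Since $\psi$ is a.s.\ bounded on $D$, their contribution tends to $0$ in probability.
\end{pf}

\section{Study of Gaussian multiplicative chaos}\label{s:gmc}

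We prove Theorem~\ref{t:gmc}.

\subsection{Reduction to a cascade of finite range}

Let $\mathfrak K$ be a smooth radial covariance function supported in the unit ball, with $\mathfrak K(0)=1$. Let $(X_t^\star)$ be the centred Gaussian process with
\[
\E[X^\star_t(x)X^\star_{t'}(y)]=\int_0^{t\wedge t'}\mathfrak K(e^a(x-y))\,da.
\]
The covariance of $X^\star_\infty$ is $-\ln|x-y|$ plus a smooth function. By \cite[Theorem A]{JSW} (see also \cite[Theorem 2.10]{Po}), two log-correlated fields whose covariances differ by a function in $H^s_{\rm loc}$, $s>d$, can be coupled so that their difference is continuous on a given relatively compact subdomain. So we may assume that $X-X_\infty^\star$ is continuous near $\overline D$.

Define the layers by
\[
Y_l(b^lx)=\gamma\big(X^\star_{(l+1)\ln b}(x)-X^\star_{l\ln b}(x)\big)-\tfrac12\gamma^2\ln b.
\]
They are i.i.d.\ smooth stationary Gaussian fields of range $1$, and $\LL(\theta)=b^{-\lambda(\theta)}$. Hence (A1)--(A4) hold, $I=\R$, and $\theta^*=-\theta_*=\sqrt{2d}/\gamma$.

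The measure $Z_\theta$ is the chaos of $X^\star_\infty$ with parameter $\theta\gamma$, up to a constant factor in the critical cases \cite{Sh,Po}. Thus $\mathsf M_{\theta\gamma}$ is a constant multiple of
\[
\exp\big(\theta\gamma(X-X^\star_\infty)(x)-\tfrac12\theta^2\gamma^2g(x,x)\big)\,Z_\theta(dx).
\]
Therefore $\mu=e^\psi Z_1$ near $\overline D$ for a continuous function $\psi$, and $\int_De^{\theta\psi}dZ_\theta$ is a constant multiple of \eqref{e:Wg}. This proves the first assertion. From now on $b=2$ and $w=2$.

\subsection{Dyadic radii}

Let $r=2^{-k}$, let $\Lambda$ be any cube with sides parallel to the axes, and let $\psi$ be any random continuous function. Let $\mathcal P$ be the set of points of $\psi\cdot\xi$ which have arrived in $\Lambda$ by time $n$. Write
\[
\Phi(v):=\E\exp\Big(-cv\int_\Lambda e^{\theta\psi}dZ_\theta\Big),
\]
with a constant $c$ proper to each of the three statements below.

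\emph{(i) If $\theta=j\wedge\theta^*$ and $n^\theta r^{\lambda(\theta)}k^{-\kappa_j}\to v$, the probability that no $j$ points of $\mathcal P$ have diameter at most $r$ tends to $\Phi(v)$.}

Let $\mathcal A$ be the set of $j$-tuples with diameter at most $1$ and barycentre in $D$. If $j\le\theta^*$, we have \eqref{e:tup}. If $j>\theta^*$, let $T$ be the first time at which a configuration contains a tuple of $\mathcal A$. For $\xi$, this time is finite and is at least the time of the $j$-th arrival in $D^+$. As in \eqref{e:key}, $T^{-\theta}$ is a $\theta$-observable, and Proposition~\ref{p:max} gives \eqref{e:tup} with $\theta$ in place of $j$ in the limit. In both cases, apply \eqref{e:tup} to cubes slightly smaller and slightly larger than $\Lambda$, and use $Z_\theta(\partial\Lambda)=0$.

\emph{(ii) If $\theta=\theta_*$ and $n^\theta r^{\lambda(\theta)}k^{-3/2}\to v$, the probability that the balls of radius $r$ centred on $\mathcal P$ cover $\Lambda$ tends to $\Phi(v)$.}

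Let $T$ be the first time at which the unit balls centred on the points of a configuration cover $D$. It is positive. It is at most the largest first arrival time among finitely many small boxes, so it has all moments by Lemma~\ref{l:mom}. Hence $T^{-\theta}$ is a $\theta$-observable, and Proposition~\ref{p:max} gives the upper bound.

For the lower bound, apply the proposition to the cube formed by the points of $\Lambda$ at distance at least $\eta$ from $\partial\Lambda$. For large $k$, its boxes can be covered only by points of $\mathcal P$. It remains to cover the points within $2\eta$ of $\partial\Lambda$.

There is $m=m(d)$ such that, for large $k$, each ball $B(x,r)$ with $x\in\Lambda$ contains a box of generation $k+m$ lying in $\Lambda$. So it is enough that every such box within $3\eta$ of $\partial\Lambda$ be occupied. Apply Proposition~\ref{p:max} to this boundary layer, with the observable of Theorem~\ref{t:g} for $j=1$. The limiting probability tends to $1$ as $\eta\to0$, because $Z_\theta(\partial\Lambda)=0$.

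\emph{(iii) If $\theta\in\{\theta_*,\theta^*\}$, the probability that $k^{3/2}r^{-\lambda(\theta)}\sup_{x\in\Lambda}(e^\psi Z_1)(B(x,r))^\theta\le1/v$ tends to $\Phi(v)$.}

By Lemma~\ref{l:mom}, $\sup_{x\in D}Z_1(B(x,1))^\theta$ is a $\theta$-observable. Apply Proposition~\ref{p:max} to cubes slightly smaller and slightly larger than $\Lambda$.

\subsection{General radii}

Let $r=e^{-t}2^{-k}$, with $t>0$ fixed. The process $X'_a(x)=(X^\star_{t+a}-X^\star_t)(e^{-t}x)$, $a\ge0$, is a copy of $X^\star$. Let $Z'_\theta$ be its measures. The martingales which define $Z_\theta$ converge a.s.\ in continuous time; for the critical cases see \cite{DRSV}. Therefore, for bounded $f$ of compact support,
\[
\int f\,dZ_\theta=\int f(e^{-t}x)\exp\big(\theta\gamma X_t^\star(e^{-t}x)-\tfrac12\theta^2\gamma^2t-dt\big)\,Z'_\theta(dx).
\]
In particular, the dilation by $e^t$ maps $\mu$ to $e^{\psi'}Z_1'$, where
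\[
\psi'(e^tx)=\psi(x)+\gamma X_t^\star(x)-\tfrac12\gamma^2t-dt.
\]
The same identity gives
\[
\int_{e^tD}e^{\theta\psi'}dZ'_\theta=e^{-\lambda(\theta)t}\int_De^{\theta\psi}dZ_\theta.
\]
Apply the three statements above to the copy, with $\Lambda=e^tD$ and the function $\psi'$. The factor $e^{-\lambda(\theta)t}$ turns $2^{-k\lambda(\theta)}$ into $r^{\lambda(\theta)}$. So they hold for $\mu$ on $D$ at the radii $e^{-t}2^{-k}$, with the same constants for every $t$.

Any sequence of radii tending to $0$ can be written in this form, with $t$ varying in $[\ln2,2\ln2]$. Pass to a subsequence along which $t$ converges, and use monotonicity in $r$. The three statements then hold for arbitrary radii.

Finally, time $n$ may be replaced by $t_n$, as in Section~\ref{s:h}. Also $k$ is asymptotic to a constant multiple of $|\ln r|$, and in (i) and (ii) to a constant multiple of $\ln n$. Since $\E e^{-cvW_\theta}=\Pp(\mathbf e/(cW_\theta)>v)$, and since $\lambda(\theta)$ is positive in (i) and negative in (ii), Theorem~\ref{t:gmc} follows.\hfill$\square$

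\section{The origin of the phase transition}\label{s:why}

The threshold $j$ enters the proofs through the moment condition \eqref{e:key}. A box receives its $j$-th ball at time $\Gamma_j/\mu(Q)$. This time can be small because the box is heavy or because $\Gamma_j$ is small, and $1/\Gamma_j$ has a tail of index $j$.

When $j>\theta^*$, this tail is too light to compete with the extremes of the cascade. The deepest leaves then lie in boxes of nearly maximal mass. The associated walk must stay above a barrier and end near it, which has probability of order $k^{-3/2}$.

When $j\le\theta^*$, the deepest leaves are rare accidents among many lighter boxes, and a sum replaces the maximum. At $j=\theta^*$ the walk must still respect a barrier but may end anywhere, which has probability of order $k^{-1/2}$. For $j<\theta^*$ the walk has positive drift, and the barrier costs only a constant. These are the three values of $\kappa_j$.

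The saturation levels depend on the upper tail of $\Gamma_j$, which is exponential for every $j$. They are therefore always governed by the extremes of the cascade.

\end{document}
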